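\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{announced}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{announced}
\newtheorem{announce}{Theorem}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\DCOrd}{\DC_{{<}\Ord}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cof}{\mathrm{cof}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
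\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dpt}{dp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\low}{low}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\splice}{\mathbin{{}^\frown}}

\title{ZFC without Power Set: Reflection Beyond Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Gitman and Kanovei showed that the reflection principle, equivalently the scheme of dependent choices of length $\omega$, can fail in $\ZFCm$ ($\ZFC$ without power set). Gitman and Matthews obtained such a failure with unboundedly many cardinals. These models lie inside models of the same height in which reflection holds. We show that the failure can be permanent: there is a model of $\ZFCm$ with unboundedly many cardinals such that reflection fails in all of its outer models. The model can satisfy any prescribed finite fragment of dependent choice. In particular, Jensen's coding theorem is false for $\ZFCm$.

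We also determine the effect of pretame class forcing. Every pretame extension of a model of $\ZFC$ satisfies the dependent choice schemes of all set lengths, which settles a problem left open by Gitman and Matthews. Over a model of $\ZFCm$ satisfying all these schemes, however, pretame forcing can destroy reflection permanently.

Finally, we construct a model of $\ZF$ with countable choice that has no outer model of $\ZF+\DC$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Set theory without the power set axiom holds in the structures $H_{\kappa^+}$ and in pretame class forcing extensions. Through coding, it is also the set theory of second-order arithmetic and of Kelley--Morse class theory with the choice scheme. We use the customary axiomatization.

\begin{definition}
The theory $\ZFm$ consists of extensionality, pairing, union and infinity, together with the schemes of foundation, separation and collection. The theory $\ZFCm$ adds the assertion that every set can be well-ordered.
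\end{definition}

\noindent Without the von Neumann hierarchy, the usual proof that every formula reflects to a transitive set breaks down. What it needs is a form of dependent choice.

\begin{definition}
Let $\tau$ be an infinite cardinal. We say that $\DC_\tau$ holds for a formula $\varphi(x,y,b)$ if, for every $b$ with $\forall x\,\exists y\,\varphi(x,y,b)$, some function $f$ with domain $\tau$ satisfies $\varphi(f\res\alpha,f(\alpha),b)$ for all $\alpha<\tau$. The \emph{$\DC_\tau$-scheme} asserts this for all formulas, and the \emph{$\DCOrd$-scheme} asserts it for all formulas and all $\tau$.
\end{definition}

\noindent Over $\ZFCm$ the reflection principle is equivalent to the $\DC_\omega$-scheme. Friedman, Gitman and Kanovei \cite{FGK19} proved that it can fail, answering a question of Zarach. Every set in their model is countable. Gitman and Matthews \cite{GM22} produced a failure with unboundedly many cardinals, and used Zarach's union models \cite{Zar82} to separate the schemes of different lengths. Friedman and Gitman \cite{FG23} obtained a failure over Kelley--Morse theory with the choice scheme.

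All these failures can be repaired. Each model is obtained by leaving sets out of a forcing extension of the same height in which dependent choice holds, and putting the sets back restores reflection. Is that always possible? If it were, reflection would be a harmless assumption in arguments that may pass to an extension. It is assumed in the standard arguments that add a global well-order to a model without power set, or code such a model by a real; see \cite{AF17}.

\begin{definition}
An \emph{outer model} of a transitive model $W$ is a transitive model $N\supseteq W$ of $\ZFm$ with the same ordinals as $W$.
\end{definition}

\noindent We do not require $N$ to be generic over $W$ in any sense, or $W$ to be a class of $N$. Our main theorem says that even so there may be no repair.

\begin{announce}[\ref{th:main}]
Let $m<\omega$. Every countable transitive model of $\ZFC$ has a countable outer model $W$ with the following properties.
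\begin{enumerate}
\item $W\models\ZFCm$, and $W$ has unboundedly many cardinals.
\item $W$ satisfies the $\DCOrd$-scheme for $\Sigma_m$ formulas.
\item The $\DC_\omega$-scheme fails in every outer model of $W$.
\item The power set axiom fails in every outer model of $W$.
\end{enumerate}
\end{announce}

\noindent Thus no outer model of $W$ has a definable global well-order, and none has the form $L_\alpha[x]$. Jensen's theorem that the universe can be coded by a real \cite{BJW82} is therefore false for $\ZFCm$, and remains false when finitely many instances of dependent choice are added. The same happens in second-order arithmetic with the choice scheme (Corollary~\ref{cor:soa}). The method also separates the schemes of different lengths in a way that only a change of cofinalities could undo.

\begin{announce}[\ref{th:delta}]
Let $V$ be a countable transitive model of $\ZFC$ which is constructible from a real and has no inaccessible cardinals, and let $\delta$ be regular in $V$. Then $V$ has an outer model $W\models\ZFCm$ with the same cofinalities which satisfies the $\DC_\tau$-scheme for all $\tau<\delta$, while the $\DC_\delta$-scheme fails in every outer model of $W$ in which $\delta$ is regular.
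\end{announce}

\noindent Gitman and Matthews \cite{GM22} left open whether pretame class forcing over a model of $\ZFC$ preserves the dependent choice schemes. They proved a preservation theorem, over models without power set, for forcings with the maximality principle. We show that no extra hypothesis is needed over $\ZFC$, and that some hypothesis is needed over $\ZFCm$.

\begin{announce}[\ref{th:preserve}, \ref{th:destroy}]
Every pretame extension of a countable transitive model of $\ZFC$ satisfies the $\DCOrd$-scheme. On the other hand, there is a model of $\ZFCm$ and the $\DCOrd$-scheme with a definable pretame extension none of whose outer models satisfies the $\DC_\omega$-scheme.
\end{announce}

\noindent Collection and the $\DC_\omega$-scheme are related much as countable choice and $\DC$ are in $\ZF$. Jensen proved that countable choice does not imply $\DC$ (see \cite[Chapter~8]{Jec73}). Our last result makes this separation permanent too.

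\begin{announce}[\ref{th:zf}]
Every countable transitive model of $\ZFC$ has a countable outer model $M\models\ZF+\AC_\omega$ such that no outer model of $M$ satisfies $\ZF+\DC$.
\end{announce}

\noindent The obstruction is the same throughout. We take a regressive function on the ordinals and arrange that, for every $\xi$, it exceeds $\xi$ on some club. Any set of these clubs has unbounded intersection, so there is no conflict with collection. But $\omega$ many dependent choices would produce an ordinal $\gamma$ lying in such a club for every $\xi<\gamma$, which is absurd. To make the obstruction visible in every outer model, each club is coded by a set. Most of the work goes into adding a proper class of such codes while keeping collection and preserving cardinals.

Several ingredients have precedents. The prototype of a permanent failure of choice is Morris's model of $\ZF$ with no outer model of $\ZFC$ \cite{Mor70}. Countable choice fails there, while Karagila's variants \cite{Kar20} satisfy $\DC_{<\kappa}$. Shooting clubs to violate Fodor's lemma is due to Karagila \cite{Kar18} in $\ZF$, and to Gitman, Hamkins and Karagila \cite{GHK21} in class theory. The local forcing of Section~\ref{sec:zf} and its closed dense subsets are adapted from \cite{Kar18}, where the upward absoluteness of such configurations is also noted. Barton and Friedman \cite{BF} exploit a related conflict between dependent choice and an abundance of coding reals to refute an extreme inner model hypothesis. Karagila and Schilhan \cite{KS23} showed that distributive set forcing can destroy $\DC$ over $\ZF$. Our coding forcing is a simplified form of Jensen's, and products of such codings go back to David \cite{Dav82b}; see also \cite{Fri00}. We prove everything we need about it. The verification of collection by moving witnesses to fresh coordinates follows the approach of \cite{Zar82} and \cite{GM22}.

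\section{Preliminaries}

\subsection{Class forcing}

We write $\GB$ for G\"odel--Bernays set theory without choice, and $\GB^-$ for its version with collection and without power set. When only a first-order model is mentioned, its classes are those definable with parameters. A generic filter meets all dense classes.

\begin{definition}
A class forcing $\p$ is \emph{pretame} if, whenever $\la D_i\mid i\in z\ra$ is a class sequence indexed by a set and each $D_i$ is dense below $p$, there are $q\leq p$ and a set $\la d_i\mid i\in z\ra$ such that each $d_i\subseteq D_i$ is predense below $q$.
\end{definition}

\begin{theorem}\label{th:classforcing}
Let $\p$ be a class forcing over a countable transitive model of $\GB$.
\begin{enumerate}
\item \textup{(Stanley, Friedman; see \cite{Fri00,HKS18})} If $\p$ is pretame, then it satisfies the forcing theorem, and every generic extension satisfies $\GB^-$ with the ground model and the generic filter among its classes.
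\item \textup{(\cite[Theorem 4.3]{HKLNS16})} If the forcing relation for atomic formulas is a class, then the forcing theorem holds for all first-order formulas, including those with predicates for the ground model and the generic filter.
\end{enumerate}
\end{theorem}

\subsection{The ground model}

The following is a consequence of Jensen's coding theorem and of its refinement by Beller and David.

\begin{theorem}[\cite{BJW82,Dav82a}]\label{th:ground}
Every countable transitive model of $\ZFC$ has a countable outer model satisfying $\ZFC$, $V=L[a]$ for some $a\subseteq\omega$, and ``there are no inaccessible cardinals''.
\end{theorem}

\noindent From now on $V$ is a model as in the conclusion of this theorem. The theorem is used for nothing else, so a reader who wants just one example can take $V$ to be the minimal model of $\ZFC$. The $\GCH$ holds in $V$, and every uncountable limit cardinal of $V$ is singular. Unless we say otherwise, all notions are computed in $V$.

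We abbreviate $L_\beta[a]$ to $L_\beta$, include a predicate for $a$ in the language, and let ``least'' refer to the canonical well-order of $V$. We write $\prec_n$ for $\Sigma_n$-elementarity. By condensation, every set $N\prec_1V$ collapses to some $L_\beta$.

\subsection{A regressive function}

Let $C^{(n)}$ be the club of all $\beta$ with $L_\beta\prec_nV$. For $n\geq2$ it is $\Pi_n$-definable and consists of limit cardinals.

\begin{definition}
Let $\gamma$ be a limit ordinal. Its \emph{depth} $\dpt(\gamma)\leq\omega$ is the supremum of those $n<\omega$ for which $\{\beta<\gamma\mid L_\beta\prec_nL_\gamma\}$ is unbounded in $\gamma$. If $\dpt(\gamma)=n<\omega$, let
\[
\reg(\gamma)=\sup\{\beta<\gamma\mid L_\beta\prec_{n+1}L_\gamma\}.
\]
If $\dpt(\gamma)=\omega$, let $\reg(\gamma)=0$.
\end{definition}

\noindent In all cases $\reg(\gamma)<\gamma$. The next lemma lets us control both functions at the limit stages of a construction.

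\begin{lemma}\label{lem:reg}
Let $n\geq2$ and $\theta\in C^{(n+1)}$, and let $\theta=\gamma_0<\gamma_1<\cdots$ enumerate $C^{(n)}\setminus\theta$. For every limit ordinal $j<\theta$ we have $\dpt(\gamma_j)=n$, $\reg(\gamma_j)=\theta$ and $\cf(\gamma_j)=\cf(j)$.
\end{lemma}

\begin{proof}
For $\beta<\gamma_j$ we have $L_\beta\prec_nL_{\gamma_j}$ exactly when $\beta\in C^{(n)}$, so $\dpt(\gamma_j)\geq n$. Since $L_\theta\prec_nL_{\gamma_j}\prec_nV$ and $L_\theta\prec_{n+1}V$, we have $L_\theta\prec_{n+1}L_{\gamma_j}$.

For $0<k<j$, the ordinal $\gamma_k$ is the unique $\beta\in C^{(n)}$ such that the set $\{\beta'\in[\theta,\beta)\mid L_{\beta'}\prec_nL_\beta\}$ has order type $k$. This is a $\Pi_n$ property of $\beta$ with parameters $\theta,k\in L_{\gamma_k}$. The assertion that there is such a $\beta$ holds in $L_{\gamma_j}$ and fails in $L_{\gamma_k}$. Hence $\theta$ is the largest $\beta<\gamma_j$ with $L_\beta\prec_{n+1}L_{\gamma_j}$. The claim about cofinality holds because the enumeration is continuous.
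\end{proof}

\section{Coding clubs by sets}\label{sec:coding}

\noindent Fix an infinite regular cardinal $\delta$. We shall code clubs of ordinals by subsets of $\delta^+$. For the main theorem $\delta=\omega$ suffices.

\subsection{Codes}

A \emph{level} is a cardinal $\kappa\geq\delta$. A \emph{limit level} is a limit cardinal above $\delta$. Every other level is $\delta$ or a successor cardinal, and we call it a \emph{regular level}. An ordinal $\zeta\geq\delta$ \emph{lies on} the level $\kappa=|\zeta|$. Its \emph{residue} is the ordinal $\varepsilon<\kappa$ for which $\zeta=\kappa\cdot\alpha+\varepsilon$ for some $\alpha$.

To each $\eta\geq\delta^+$ we assign an unbounded set $b_\eta\subseteq|\eta|$. We always make the least possible choice, so the assignment is definable from $\delta$.

For each level $\kappa$, choose the sets $b_\eta$, for $\eta$ on level $\kappa^+$, to be unbounded subsets of $[\kappa,\kappa^+)$ with pairwise bounded intersections, all of whose elements have residue $1$.

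Now let $\lambda$ be a limit level. Choose a cofinal set $K_\lambda\subseteq\lambda$ of order type $\cf(\lambda)$, consisting of successor cardinals above $\max(\delta,\cf(\lambda))$. For $\eta$ on level $\lambda$, let $\nu(\eta)<\lambda^+$ be least such that $L_{\nu(\eta)}$ satisfies $\ZFCm$ and contains a surjection from $\lambda$ onto $\eta$. By recursion on $\eta$ choose $g_\eta\in\prod_{\kappa\in K_\lambda}[\kappa,\kappa^+)$, with all values of residue $\cf(\lambda)$, which eventually strictly dominates
\begin{itemize}
\item every $g_{\eta'}$ with $\lambda\leq\eta'<\eta$, and
\item every function $h\in L_{\nu(\eta)}$ such that $h(\kappa)$ is defined and below $\kappa^+$ for all sufficiently large $\kappa\in K_\lambda$.
\end{itemize}
To see that this is possible, list the functions to be dominated in order type at most $\lambda$, and at $\kappa$ exceed the first $\kappa$ of them. Let $b_\eta$ be the range of $g_\eta$.

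\begin{lemma}\label{lem:disjoint}
If $\eta\neq\eta'$ lie on limit levels $\lambda$ and $\lambda'$ respectively, then $b_\eta\cap b_{\eta'}$ is bounded in $\lambda'$.
\end{lemma}

\begin{proof}
This is clear if $\lambda<\lambda'$, and it follows from domination if $\lambda=\lambda'$. If $\lambda'<\lambda$ and $b_\eta\cap\lambda'$ is unbounded in $\lambda'$, then $\cf(\lambda')<\cf(\lambda)$, because $b_\eta$ has order type $\cf(\lambda)$. The two sets then consist of ordinals with different residues.
\end{proof}

\noindent Given $x\subseteq\delta^+$, define a class $X_x$ of ordinals by recursion: $X_x\cap\delta^+=x$, and for $\eta\geq\delta^+$,
\[
\eta\in X_x\iff X_x\cap b_\eta\text{ is unbounded in }|\eta|.
\]
For any class $X$ of ordinals, let $B(X)$ be the class of successor cardinals above $\delta$ that belong to $X$.

\begin{definition}
Let $E$ be a class of ordinals definable in $V$. A set $x\subseteq\delta^+$ is a \emph{code for $E$} if $B(X_x)$ is unbounded in $\Ord$ and all its limit points belong to $E$.
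\end{definition}

\noindent Here $x$ may come from any outer model $N$ of $V$, but the cardinals and the sets $b_\eta$ are always those of $V$. As $V=L[a]^N$, being a code for $E$ is expressible in $N$, uniformly in the parameters defining $E$. Whether $x$ is a code does not depend on $N$.

\subsection{The forcing}

The forcing $\q(E)$ is designed to add a code for $E$. Its conditions are the pairs $p=\la s_p,u_p\ra\in V$ with the following properties.
\begin{enumerate}
\item[(Q1)] $s_p$ is a function from a set of ordinals ${\geq}\,\delta$ into $2$. For every level $\kappa$, its domain meets $[\kappa,\kappa^+)$ in a proper initial segment. We say that $p$ \emph{uses} $\kappa$ if this segment is non-empty.
\item[(Q2)] $u_p\subseteq s_p^{-1}\{0\}$. Every element of $u_p$ lies on a level $\kappa^+$ such that $p$ uses $\kappa$, and at most $\kappa$ elements lie on level $\kappa^+$.
\item[(Q3)] Let $\eta$ lie on a limit level $\lambda$. If $\eta\in\dom s_p$, then $s_p(\zeta)$ is defined and equal to $s_p(\eta)$ for all sufficiently large $\zeta\in b_\eta$. If $\eta\notin\dom s_p$, then $b_\eta\cap\dom s_p$ is bounded in $\lambda$.
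\item[(Q4)] Every limit point of $B(s_p^{-1}\{1\})$ belongs to $E$.
\end{enumerate}
We put $q\leq p$ if $s_q\supseteq s_p$, $u_q\supseteq u_p$, and $s_q(\zeta)=0$ whenever $\zeta\in\dom s_q\setminus\dom s_p$ and $\zeta\in b_\eta$ for some $\eta\in u_p$. We call the elements of $u_p$ \emph{restraints}.

Next we list the classes $E$ that we need. Consider the following classes of limit ordinals, where $k<\omega$:
\begin{gather*}
S_k=\{\gamma\mid\dpt(\gamma)<k\},\qquad
S_\cof=\{\gamma\mid\cf(\gamma)<\delta\},\\
S_\odd=\{\gamma\mid\dpt(\gamma)\text{ is an odd integer}\}.
\end{gather*}
A \emph{type} is either a pair $\la z,\xi\ra$, where $z\in\omega\cup\{\cof,\odd\}$ and $\xi\in\Ord$, or the symbol $*$. Let
\[
E_{z,\xi}=S_z\cup\{\gamma\mid\reg(\gamma)>\xi\},\qquad E_*=\Ord\setminus S_\odd.
\]
A \emph{coordinate} of type $t$ is a pair $i=\la t,\varepsilon\ra$ with $\varepsilon\in\Ord$, and we write $E_i=E_t$.

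\begin{definition}
A condition in $\p$ assigns to each coordinate $i$ a condition $p(i)\in\q(E_i)$, trivial outside a set of coordinates, so that each level $\kappa$ is used by $p(i)$ for at most $\kappa$ many $i$. The order is coordinatewise. For a class $I$ of coordinates, $\p_I$ consists of the conditions that are trivial outside $I$.
\end{definition}

\noindent We identify a condition with its non-trivial part. If $I$ and $J$ are disjoint, then $\p_{I\cup J}\cong\p_I\times\p_J$.

Let $\rho$ be a regular level. The \emph{lower part} of $p\in\q(E)$ is $\la s_p\res\rho,u_p\cap\rho^+\ra$, and the \emph{upper part} is the rest of $p$. Lower restraints affect only ordinals below $\rho$, and upper restraints only ordinals ${\geq}\,\rho$. By (Q2), the lower part is empty if $p$ uses no level below $\rho$. We write $q\leq_\rho p$ if $q\leq p$ and the lower parts agree. Thus $\leq_\delta$ is just $\leq$.

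Let $p\splice q$ consist of the lower part of $p$ and the upper part of $q$. Since $\rho$ is not a limit level, this is a condition provided that $s_q(\eta)=0$ for every $\eta\in u_p$ on level $\rho$. In particular:
\begin{itemize}
\item if $q\leq p$, then $p\splice q\leq_\rho p$;
\item if $p$ uses only levels below $\rho$ and $q$ uses none of them, then $p\splice q$ extends both.
\end{itemize}
We apply these notions to $\p$ coordinatewise.

\begin{definition}
A class $I$ of coordinates is \emph{$(n,\tau)$-good} if there is an ordinal $\theta_0$ such that every $\gamma$ with $\dpt(\gamma)=n$, $\cf(\gamma)\leq\tau$ and $\reg(\gamma)\geq\theta_0$ belongs to $E_i$ for all $i\in I$.
\end{definition}

\noindent If only set many types occur in $I$, then $I$ is $(n,\tau)$-good for all even $n$ and all $\tau$.

\subsection{Skolem hulls}

To extend conditions while keeping (Q3), we read off the lengths of the new conditions from Skolem hulls. For this subsection fix the following data:
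\begin{itemize}
\item a regular level $\rho$ and an infinite cardinal $\tau\leq\rho$;
\item an integer $n\geq2$ such that $\la\eta,\kappa\ra\mapsto g_\eta(\kappa)$ is $\Sigma_n$-definable from $\delta$;
\item an ordinal $\theta\in C^{(n+1)}$ above $\rho$;
\item a finite tuple $x$ from $L_\theta\cup\{\theta\}$ that includes $a$, $\delta$, $\rho$ and $\theta$.
\end{itemize}
Let $\gamma_j$ be as in Lemma~\ref{lem:reg}. Let $H(\gamma,\kappa)$ be the set of elements of $L_\gamma$ definable in $L_\gamma$ from $x$ and ordinals below $\min(\kappa,\gamma)$. For $1\leq j\leq\tau$ and cardinals $\kappa$ with $\rho\leq\kappa\leq\gamma_j$, put
\[
N^j_\kappa=\bigcup_{k<j}H(\gamma_{k+1},\kappa),\qquad\chi^j(\kappa)=N^j_\kappa\cap\kappa^+.
\]
Note that $N^j_{\gamma_j}=L_{\gamma_j}$ and $\chi^j(\gamma_j)=\gamma_j$.

\begin{lemma}\label{lem:hulls}\leavevmode
\begin{enumerate}
\item $N^j_\kappa\prec_nV$ has size $\kappa$ and increases continuously with $j$ and with $\kappa$. If $j$ is a successor, then $N^j_\kappa=H(\gamma_j,\kappa)$.
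\item If $\kappa<\gamma_j$, then $\kappa\in N^j_\kappa$. Consequently $\kappa^+\in N^j_\kappa$, every element of $N^j_\kappa$ of size at most $\kappa$ is a subset of it, and $\chi^j(\kappa)$ is an ordinal in $(\kappa,\kappa^+)$.
\item Let $\eta$ lie on a limit level $\lambda$ with $\rho<\lambda\leq\gamma_j$. Then for all sufficiently large $\kappa\in K_\lambda$,
\[
g_\eta(\kappa)<\chi^j(\kappa)\iff\eta<\chi^j(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k<l\leq\tau$, then $k<\kappa$, and $\gamma_k$ is definable in $L_{\gamma_l}$ from $\theta$ and $k$. So $\gamma_k\in H(\gamma_l,\kappa)$, and the hulls $H(\gamma_{k+1},\kappa)$ form an increasing chain of $\Sigma_n$-elementary substructures of $V$. The assertions follow.

(2) We may assume that $j$ is a successor. Let $H=H(\gamma_j,\kappa)$. If $H$ contains no ordinal ${\geq}\,\kappa$, then $H=L_\kappa$, so $\kappa\in C^{(n)}$ and $\theta<\kappa<\gamma_j$. But then $\kappa=\gamma_k\in H$ for some $k<j$, a contradiction. So let $\kappa^*$ be the least ordinal ${\geq}\,\kappa$ in $H$, and suppose that $\kappa^*>\kappa$. If $\cf(\kappa^*)<\kappa^*$, then $H$ contains a cofinal subset of $\kappa^*$ of size less than $\kappa$. This set is included in $H\cap\kappa^*=\kappa$, which is impossible. If $\kappa^*=\mu^+$, then $\mu\in H$, so $\mu<\kappa<\mu^+$, which is also impossible. Thus $\kappa^*$ is inaccessible, contrary to our assumption on $V$.

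(3) Suppose that $\eta<\chi^j(\lambda)$. For all large $\kappa<\lambda$, both $\eta$ and $\kappa$ belong to $N^j_\kappa$. Hence so does $g_\eta(\kappa)$, if $\kappa\in K_\lambda$.

Suppose now that $\eta\geq\chi^j(\lambda)$. Let $\pi\colon L_\beta\to N^j_\lambda$ invert the transitive collapse. We claim that $\beta<\nu(\eta)$. If $\lambda=\gamma_j$, then $\beta=\lambda\leq\eta<\nu(\eta)$. Otherwise $\pi(\chi^j(\lambda))=\lambda^+$, so $\chi^j(\lambda)$ is a cardinal in $L_\beta$. It is not a cardinal in $L_{\nu(\eta)}$, since $\lambda<\chi^j(\lambda)\leq\eta$. This proves the claim.

Next we compute the restriction of $\chi^j$ to the cardinals in $[\rho,\lambda)$ from $L_\beta$. Let $\bar x=\pi^{-1}(x)$, and recall that $\pi$ is the identity on $\lambda$. If $j$ is a successor, then $\chi^j(\kappa)$ is the intersection of $\kappa^+$ with the hull of $\kappa\cup\{\bar x\}$ in $L_\beta$. If $j$ is a limit, then the ordinals $\bar\gamma_k=\pi^{-1}(\gamma_k)$, for $k<j$, are exactly the ordinals ${\geq}\,\pi^{-1}(\theta)$ that satisfy in $L_\beta$ the $\Pi_n$ definition of $C^{(n)}$. In this case $\chi^j(\kappa)$ is the intersection of $\kappa^+$ with the union of the corresponding hulls in the structures $L_{\bar\gamma_{k+1}}$. Either computation can be carried out in $L_{\nu(\eta)}$. So the restriction belongs to $L_{\nu(\eta)}$, and $g_\eta$ eventually dominates it.
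\end{proof}

\noindent Fix also a class $I$ of coordinates. We say that $q$ has \emph{shape $j$} if, for every coordinate $i$ and every level $\kappa\geq\rho$,
\[
\dom s_{q(i)}\cap[\kappa,\kappa^+)=
\begin{cases}
[\kappa,\chi^j(\kappa))&\text{if }\kappa<\gamma_j\text{ and }i\in I\cap N^j_\kappa,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Let $\eta$ lie on a limit level $\lambda>\rho$. If $q$ has shape $j$, then for every $i$:
\begin{itemize}
\item[($\dagger$)] if $\eta\in\dom s_{q(i)}$, then a final segment of $b_\eta$ is included in $\dom s_{q(i)}$; otherwise a final segment of $b_\eta$ is disjoint from $\dom s_{q(i)}$.
\end{itemize}
Indeed, if $\lambda\leq\gamma_j$ and $i\in I\cap N^j_\lambda$, then $i\in N^j_\kappa$ for all large $\kappa<\lambda$, and Lemma~\ref{lem:hulls}(3) applies. In all other cases $q(i)$ uses neither $\lambda$ nor any sufficiently large level below $\lambda$.

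\begin{lemma}\label{lem:pad}
If $p\in\p_I\cap N^j_\rho$, then by adding zeros to the functions $s_{p(i)}$, and keeping the restraints, we obtain a condition $q\leq_\rho p$ in $\p_I$ of shape $j$.
\end{lemma}

\begin{proof}
No level ${\geq}\,\gamma_j$ is used in $p$. Let $\rho\leq\kappa<\gamma_j$. The set of $i$ such that $p(i)$ uses $\kappa$ belongs to $N^j_\kappa$ and has size at most $\kappa$, so it is included in $N^j_\kappa$. For such $i$, the endpoint of $\dom s_{p(i)}\cap[\kappa,\kappa^+)$ belongs to $N^j_\kappa$, so it is below $\chi^j(\kappa)$. Thus adding zeros produces an object $q$ of shape $j$.

Only (Q3), at limit levels above $\rho$, needs checking. For $\eta\in\dom s_{p(i)}$ it is inherited from $p$, and for $\eta\notin\dom s_{q(i)}$ it follows from ($\dagger$). In the remaining case $s_{q(i)}(\eta)=0$. By ($\dagger$) and (Q3) for $p$, a final segment of $b_\eta$ lies in $\dom s_{q(i)}\setminus\dom s_{p(i)}$, where all values are $0$.
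\end{proof}

\noindent We call $q$ the \emph{padding} of $p$ to shape $j$. Take $I=\{i\}$, $\rho=\delta$ and $j=1$, and put $p$, $i$ and a given ordinal $\zeta\geq\delta$ into $x$. We see that every condition of $\q(E_i)$ can be extended by zeros to one that is defined at $\zeta$ and uses all levels ${\leq}\,\zeta$.

\begin{lemma}\label{lem:codes}
Let $G\subseteq\p$ be $V$-generic, let $i$ be a coordinate, and let
\[
X=\{\zeta\mid s_{p(i)}(\zeta)=1\text{ for some }p\in G\}.
\]
Then $x=X\cap\delta^+$ is a code for $E_i$, and $X=X_x$.
\end{lemma}

\begin{proof}
We argue by density in $\q(E_i)$. We may always assign the value $1$ to a successor cardinal above the domain of a condition, so $B(X)$ is unbounded. By padding, every proper initial segment of $B(X)$ is determined by a single condition in the generic filter. So the limit points of $B(X)$ lie in $E_i$ by (Q4).

It remains to show that $\eta\in X$ exactly when $X\cap b_\eta$ is unbounded in $|\eta|$. On limit levels this follows from (Q3). Let $\eta$ lie on level $\kappa^+$, and let $p$ be defined at $\eta$ and use $\kappa$. If $s_p(\eta)=0$, then adding $\eta$ to $u_p$ forces $X\cap b_\eta$ to be bounded.

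Suppose that $s_p(\eta)=1$. Then $\eta\notin u_p$, and at most $\kappa$ restraints lie on level $\kappa^+$. So there are arbitrarily large $\zeta\in b_\eta\setminus\dom s_p$ that belong to no $b_{\eta'}$ with $\eta'\in u_p$. Given such a $\zeta$, extend $p$ by zeros to a condition $q$ defined at $\zeta$. Change the value at $\zeta$ to $1$. If $\kappa$ is a limit level, also change to $1$ all values on $b_\zeta\cap(\dom s_q\setminus\dom s_p)$. By (Q3) for $p$ and $q$, this set contains a final segment of $b_\zeta$, so (Q3) holds at $\zeta$ after the change.

At any other $\eta'$ on a limit level, (Q3) still holds. The value at $\eta'$ is unchanged, because $b_\zeta$ meets only successor levels, and the values on a final segment of $b_{\eta'}$ are unchanged by Lemma~\ref{lem:disjoint}. The changed ordinals have non-zero residue, so (Q4) is unaffected. The restraints of $p$ are obeyed, by the choice of $\zeta$ and because the other changed ordinals have infinite residue. We have therefore found an extension of $p$ that forces $\zeta\in X$.
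\end{proof}

\subsection{Pretameness}

In the next two lemmas the classes are given by fixed formulas with parameters. It will matter that the integer $n_0$ depends only on the formulas, and not on the values of the parameters.

\begin{lemma}\label{lem:sequence}
Given formulas defining a class $I$ of coordinates and a class function $F$, there is $n_0<\omega$ with the following property. Let $\rho$ be a regular level and $\tau\leq\rho$ an infinite cardinal, and let $I$ be $(n,\tau)$-good for some $n\geq n_0$. Suppose that $F$ assigns to each $\leq_\rho$-decreasing sequence $\la p^k\mid k\leq j\ra$ in $\p_I$ with $p^0=p$ and $j<\tau$ a $\leq_\rho$-extension of $p^j$ in $\p_I$. Then there is a $\leq_\rho$-decreasing sequence $\la p^j\mid j\leq\tau\ra$ in $\p_I$ with $p^0=p$ such that
\[
p^{j+1}\leq_\rho F(\la p^k\mid k\leq j\ra),
\]
and such that at limit stages we take coordinatewise unions.
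\end{lemma}

\begin{proof}
Let $\theta_0$ witness goodness. Choose $\theta\in C^{(n+1)}$ above $\theta_0$ so that $L_\theta$ contains $p$, $\rho$, $\tau$ and the parameters of $I$ and $F$. Let $x$ list these objects together with $a$, $\delta$ and $\theta$. Let $p^{j+1}$ be the padding of $F(\la p^k\mid k\leq j\ra)$ to shape $j+1$, and take unions at limits. This recursion describes a partial function
\[
\big\la x,\la\gamma_k\mid k\leq j\ra\big\ra\longmapsto\la p^k\mid k\leq j\ra
\]
by a formula that does not mention $n$. Choose $n_0\geq2$ so that this function, the function $F$, and $\la\eta,\kappa\ra\mapsto g_\eta(\kappa)$ are $\Sigma_{n_0}$-definable. We check by induction that the recursion produces conditions.

The sequence $\la\gamma_k\mid k\leq j\ra$ is an element of $L_{\gamma_{j+1}}$ definable there from $\theta$. So it belongs to $N^{j+1}_\rho\prec_nV$. Hence $N^{j+1}_\rho$ contains $\la p^k\mid k\leq j\ra$ and its image under $F$, and Lemma~\ref{lem:pad} applies at the successor step.

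Let $j\leq\tau$ be a limit. By continuity, the union $p^j$ has shape $j$. This gives (Q1) and the bound on the number of coordinates using a level. Property (Q2) holds because the lower parts are constant and $j\leq\rho$. Property (Q3) is inherited from an earlier stage when $\eta<\rho$ or $\eta\in\dom s_{p^j(i)}$, and it follows from ($\dagger$) otherwise.

For (Q4), let $\gamma$ be a limit point of $B(s_{p^j(i)}^{-1}\{1\})$. Then $i\in I$ and $\gamma\leq\gamma_j$. If $\gamma=\gamma_j$, then $\gamma\in E_i$ by Lemma~\ref{lem:reg} and goodness. If $\gamma<\rho$, then $\gamma\in E_i$ because the lower part is that of $p$. Suppose that $\rho<\gamma<\gamma_j$. Let $\kappa$ be the least level ${\geq}\,\rho$ used by $p^j(i)$, and choose a successor $k<j$ with $\gamma<\gamma_k$ and $i\in N^k_\kappa$. Then $p^k(i)$ and $p^j(i)$ use the same levels below $\gamma_k$, so they assign the value $1$ to the same cardinals below $\gamma_k$. Thus $\gamma\in E_i$ by (Q4) for $p^k(i)$.

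So $p^j$ is a condition, and it is a $\leq_\rho$-extension of every earlier one.
\end{proof}

\begin{lemma}\label{lem:predense}
Given formulas defining a class $I$ of coordinates and a sequence $\la D_\alpha\mid\alpha<\tau\ra$ of subclasses of $\p_I$, there is $n_0<\omega$ with the following property. Suppose that the infinite cardinal $\tau$ is at most $\delta$ or is a successor, that $I$ is $(n,\tau)$-good for some $n\geq n_0$, and that each $D_\alpha$ is dense below $p$. Then there are $q\leq p$ in $\p_I$ and a sequence $\la d_\alpha\mid\alpha<\tau\ra\in V$ such that each $d_\alpha\subseteq D_\alpha$ has size at most $\tau$ and is predense below $q$.
\end{lemma}

\begin{proof}
If $\tau\leq\delta$, apply Lemma~\ref{lem:sequence} with $\rho=\delta$, letting $F$ choose the least $r_j\leq p^j$ in $D_j$. Then $q=p^\tau$ and $d_\alpha=\{r_\alpha\}$ work.

Now suppose that $\tau=\rho=\mu^+>\delta$. For $r\in\p_I$, let $\low(r)$ be the set of coordinates at which $r$ uses a level below $\rho$, and let $A(r)$ be the set of those at which it uses a level ${\leq}\,\rho$. Thus $|\low(r)|\leq\mu$ and $|A(r)|\leq\rho$. For a set $J$ of coordinates write
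\[
r[J]=\la s_{r(i)}\res\rho\mid i\in J\ra.
\]
A \emph{task} for $r$ is a triple $\la\alpha,J,t\ra$, where $\alpha<\rho$, $J\subseteq A(r)$ has size at most $\mu$, and $t$ is a $J$-indexed family of functions from bounded subsets of $\rho$ into $2$. By the $\GCH$ there are $\rho$ tasks for $r$, and we use their least enumeration in order type $\rho$. Fix the least surjection $j\mapsto\la k,\varepsilon\ra$ of $\rho$ onto $\rho\times\rho$ such that $k\leq j$ always.

We describe $F$. At stage $j$, consider the $\varepsilon$-th task $\la\alpha,J,t\ra$ for $p^k$. If there is no $r\leq p^j$ in $D_\alpha$ with $r[J]=t$, then $F$ returns $p^j$. Otherwise let $r_j$ be the least such $r$. Then $F$ returns $p^j\splice r_j$, extended by the value $0$ at $\rho$ on each coordinate of $\low(r_j)$ where it is not yet defined at $\rho$.

Apply Lemma~\ref{lem:sequence} and let $q=p^\rho$. Let $d_\alpha$ be the set of all $r_j$ chosen for tasks with first entry $\alpha$. By construction, $\low(r_j)\subseteq A(q)$ whenever $r_j$ is defined.

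To prove predensity it suffices to show that every $r\leq q$ in $D_\alpha$ is compatible with an element of $d_\alpha$. Let $J=\low(r)\cap A(q)$. As $\rho$ is regular, $J\subseteq A(p^k)$ for some $k<\rho$. So the task $\la\alpha,J,r[J]\ra$ was considered at some stage $j$, and $r$ witnesses that $r_j$ was defined. The upper part of $r$ extends that of $r_j$, since $r\leq p^{j+1}$. Moreover, $\low(r)\cap\low(r_j)\subseteq J$. So at every coordinate $i$, either $s_{r(i)}\res\rho=s_{r_j(i)}\res\rho$, or one of the two lower parts is empty. In each case
\[
\big\la s_{r(i)}\cup s_{r_j(i)},\ u_{r(i)}\cup u_{r_j(i)}\big\ra
\]
is a condition extending both $r(i)$ and $r_j(i)$. These conditions form a common extension of $r$ and $r_j$.
\end{proof}

\begin{corollary}\label{cor:pretame}
If only set many types occur in $I$, then $\p_I$ is pretame and preserves cofinalities.
\end{corollary}

\begin{proof}
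Such a class is $(n,\tau)$-good for all even $n$, so Lemma~\ref{lem:predense} always applies and gives pretameness. Every regular $\tau$ is $\omega$ or a successor. Applying the lemma to the classes deciding the values of a function from $\tau$ into the ordinals, we see that the range of such a function in the extension is covered by a set of size $\tau$ in $V$. So no cofinality changes.
\end{proof}

\section{Union models of coded clubs}\label{sec:union}

\noindent Fix a $V$-generic $G\subseteq\p$. For each class $I$ of coordinates, $G_I=G\cap\p_I$ is $V$-generic for $\p_I$. Call $I$ \emph{full} if it consists of all coordinates whose type belongs to some definable class. For full $I$, let $W_I$ be the collection of values of $\p_I$-names. A name mentions only a set of coordinates, so
\[
W_I=\bigcup\{V[G_J]\mid J\subseteq I,\ J\in V\}.
\]
By Corollary~\ref{cor:pretame}, each $V[G_J]$ satisfies $\ZFm$ with predicates for $V$ and $G_J$. It also has a global well-order definable from these predicates, obtained by comparing least names.

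The forcing $\p_I$ need not be pretame, but it satisfies the forcing theorem. To see this, note that the lottery sum of the forcings $\p_J$, over all sets $J$ of coordinates, is a single definable pretame forcing. By Theorem~\ref{th:classforcing}(1), the forcing relations of the $\p_J$ for atomic formulas are therefore definable uniformly in $J$. A condition $p\in\p_I$ forces an atomic statement about $\p_J$-names, where $J\subseteq I$, exactly when $p\res J$ forces it in $\p_J$. Now Theorem~\ref{th:classforcing}(2) applies. We write $\forces_I$ for the resulting forcing relation. For each formula, the usual recursive clauses define it uniformly in the parameters defining $I$.

\begin{lemma}\label{lem:restrict}
Let $I$ be full, $J\subseteq I$ a set, $\dot b$ a $\p_J$-name, and $\varphi$ a formula in the language $\{\in\}$. If $p\forces_I\varphi(\dot b)$, then $p\res J\forces_I\varphi(\dot b)$.
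\end{lemma}

\begin{proof}
Otherwise some $q\leq p\res J$ forces $\neg\varphi(\dot b)$. Take a type-preserving permutation $\pi$ of a set of coordinates in $I$ that fixes $J$ pointwise and moves the other non-trivial coordinates of $p$ away from those of $q$. It induces an automorphism of $\p_I$ that fixes $\dot b$ and does not change the extension. So $\pi(p)$ forces $\varphi(\dot b)$, although it is compatible with $q$.
\end{proof}

\begin{theorem}\label{th:union}
If $I$ is full, then $W_I\models\ZFCm$, the model $W_I$ has the same cofinalities and cardinals as $V$, and it contains a code for $E_i$ for every $i\in I$.
\end{theorem}

\begin{proof}
The last two assertions follow from Corollary~\ref{cor:pretame} and Lemma~\ref{lem:codes}. Since $W_I$ is a directed union of transitive models of $\ZFCm$, only separation and collection need proof. Let $b$ be a parameter, and fix a set $J\subseteq I$ and a $\p_J$-name $\dot b$ for $b$.

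For $y\in V[G_J]$, Lemma~\ref{lem:restrict} shows that $W_I\models\varphi(y,b)$ exactly when there are a $\p_J$-name $\dot y$ for $y$ and a condition $p\in G_J$ with $p\forces_I\varphi(\dot y,\dot b)$. This is expressible in $V[G_J]$ with its predicates. We may choose $J$ so that $V[G_J]$ contains any given set, and so separation follows.

For collection, since every set can be well-ordered, it suffices to treat the case
\[
W_I\models\forall\alpha<\beta\,\exists y\,\varphi(\alpha,y,b).
\]
For every $\alpha<\beta$ there is a pair $\la q,\dot y\ra\in V$ such that $q\res J\in G_J$ and $q\forces_I\varphi(\check\alpha,\dot y,\dot b)$. By collection in $V[G_J]$, there is a regular level $\rho$ such that $L_\rho$ contains such a pair for every $\alpha<\beta$. Let $K=(I\cap L_\rho)\setminus J$. In $V$, choose type-preserving permutations $\pi_\varepsilon$ of a set of coordinates in $I$, for $\varepsilon<\rho^+$, which fix $J$ pointwise and map $K$ onto pairwise disjoint sets $K_\varepsilon$.

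We claim that for each $q\in\p_I\cap L_\rho$, the set $\{\pi_\varepsilon(q\res K)\mid\varepsilon<\rho^+\}$ is predense. Any condition $r$ uses levels below $\rho$ on at most $\rho$ coordinates. So for some $\varepsilon$ it uses no such level on $K_\varepsilon$. Since $q$ uses only levels below $\rho$, splicing on $K_\varepsilon$ shows that $r$ is compatible with $\pi_\varepsilon(q\res K)$.

Now let $\la q,\dot y\ra\in L_\rho$ be a pair as above for $\alpha$. By the claim, $\pi_\varepsilon(q\res K)\in G$ for some $\varepsilon$. As $q\res J\in G$ too, we get $\pi_\varepsilon(q)\in G$, and hence $W_I\models\varphi(\alpha,\pi_\varepsilon(\dot y)_G,b)$. Therefore
\[
\{\pi_\varepsilon(\dot y)_G\mid\varepsilon<\rho^+,\ \dot y\in L_\rho\text{ is a }\p_I\text{-name}\}
\]
is a collecting set. It has a name in $V$, so it belongs to $W_I$.
\end{proof}

\noindent The amount of dependent choice in $W_I$ is controlled by the goodness of the whole class $I$.

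\begin{lemma}\label{lem:dc}
Given a formula $\varphi(x,y,b)$ and a formula defining a full class $I$ from parameters, there is $n_0<\omega$, independent of the parameters, with the following property. If the infinite cardinal $\tau$ is at most $\delta$ or is a successor, and $I$ is $(n,\tau)$-good for some $n\geq n_0$, then $\DC_\tau$ holds for $\varphi$ in $W_I$.
\end{lemma}

\begin{proof}
Suppose that $W_I\models\forall x\,\exists y\,\varphi(x,y,b)$. If a sequence $\la\sigma_\beta\mid\beta<\alpha\ra$ of $\p_I$-names belongs to $W_I$, then its range is included in some $L_\gamma$. So its sequence of values can be computed in some $V[G_J]$, and also belongs to $W_I$. Call such a sequence \emph{greedy} if each $\sigma_\beta$ is the least name with
\[
W_I\models\varphi\big(\la(\sigma_\varepsilon)_G\mid\varepsilon<\beta\ra,(\sigma_\beta)_G,b\big).
\]
This notion is definable in $W_I$ with predicates for $V$ and $G_I$. There is at most one greedy sequence of each length, and each can be prolonged by one step. We need one of length $\tau$.

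Suppose that $\alpha\leq\tau$ is least such that there is none of length $\alpha$. Then $\alpha$ is a limit. Let $p\in G_I$ force that there is a unique greedy sequence of each length below $\alpha$. For $\beta<\alpha$, let $D_\beta$ consist of the $r\leq p$ that force, for some name $\sigma$, that $\check\sigma$ is the last entry of the greedy sequence of length $\beta+1$. For $\alpha\leq\beta<\tau$, let $D_\beta=\p_I$. These classes are dense below $p$. The formula defining them depends only on $\varphi$ and the formula defining $I$, and we take $n_0$ from Lemma~\ref{lem:predense}.

That lemma applies below every extension of $p$. By genericity, there is a sequence $\la d_\beta\mid\beta<\alpha\ra\in V$ such that $d_\beta\subseteq D_\beta$ and $G$ meets each $d_\beta$. The set $G\cap\bigcup_\beta d_\beta$ belongs to $W_I$, and the function recording the name decided by each $r\in d_\beta$ belongs to $V$. From these two sets $W_I$ computes a greedy sequence of length $\alpha$, a contradiction.
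\end{proof}

\section{Models where reflection cannot be restored}

\noindent We now show that the codes in $W_I$ prevent dependent choice in all outer models.

\begin{lemma}\label{lem:fodor}
Let $\la t_\xi\mid\xi\in\Ord\ra$ be a sequence of types and $C$ a club of ordinals, both definable in $V$. Let $N$ be an outer model of $V$ containing a code for each $E_{t_\xi}$. Suppose that $\tau$ is regular in $N$ and $N$ satisfies the $\DC_\tau$-scheme, or that $\tau=\omega$ and $N$ satisfies the power set axiom. Then some limit point $\gamma$ of $C$ has cofinality $\tau$ in $N$ and belongs to $E_{t_\xi}$ for all $\xi<\gamma$.
\end{lemma}

\begin{proof}
Work in $N$. We choose pairs $\la\beta_j,Z_j\ra$, for $j<\tau$, such that:
\begin{itemize}
\item $Z_j$ is a set of codes that includes a code for $E_{t_\xi}$ for every $\xi<\beta_j$;
\item the interval $(\sup_{k<j}\beta_k,\beta_j)$ meets $C$, and it meets $B(X_x)$ for every $x\in\bigcup_{k<j}Z_k$.
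\end{itemize}
Given the earlier pairs, collection provides first $\beta_j$ and then $Z_j$. So the $\DC_\tau$-scheme provides the sequence. Under the power set axiom no choices are needed: let every $Z_j$ be the set of all codes for the classes $E_{t_\xi}$, and take $\beta_j$ least.

Let $\gamma=\sup_{j<\tau}\beta_j$. This is a limit point of $C$ of cofinality $\tau$. If $\xi<\gamma$, then some $Z_j$ contains a code $x$ for $E_{t_\xi}$. Since $\gamma$ is a limit point of $B(X_x)$, it belongs to $E_{t_\xi}$.
\end{proof}

\begin{theorem}\label{th:main}
Let $m<\omega$. Every countable transitive model of $\ZFC$ has a countable outer model $W$ with the following properties.
\begin{enumerate}
\item $W\models\ZFCm$, and $W$ has unboundedly many cardinals.
\item $W$ satisfies the $\DCOrd$-scheme for $\Sigma_m$ formulas.
\item The $\DC_\omega$-scheme fails in every outer model of $W$.
\item The power set axiom fails in every outer model of $W$.
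\end{enumerate}
\end{theorem}

\begin{proof}
Pass to $V$ by Theorem~\ref{th:ground}. We may assume that $m\geq1$. For $k<\omega$, let $I_k$ be the full class with types $\la k,\xi\ra$ for $\xi\in\Ord$. These classes are defined by one formula with parameter $k$. Apply Lemma~\ref{lem:dc} to this formula and a universal $\Sigma_m$ formula to obtain $n_0$. Fix $k>n_0$ and let $W=W_{I_k}$.

Theorem~\ref{th:union} gives (1). Every ordinal of depth $n_0$ belongs to $S_k$, so $I_k$ is $(n_0,\tau)$-good for every $\tau$. This gives (2) for all successor cardinals, and hence for all cardinals.

Suppose that an outer model $N$ of $W$ satisfies the $\DC_\omega$-scheme or the power set axiom. It contains a code for each $E_{k,\xi}$. By Lemma~\ref{lem:fodor}, some limit point $\gamma$ of $C^{(k)}$ belongs to $E_{k,\xi}$ for all $\xi<\gamma$. Now $\dpt(\gamma)\geq k$, so $\gamma\notin S_k$. Hence $\reg(\gamma)>\xi$ for all $\xi<\gamma$, which contradicts $\reg(\gamma)<\gamma$.
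\end{proof}

\begin{theorem}\label{th:delta}
Let $V$ be a countable transitive model of $\ZFC$ which is constructible from a real and has no inaccessible cardinals, and let $\delta$ be regular in $V$. Then $V$ has an outer model $W\models\ZFCm$ with the same cofinalities which satisfies the $\DC_\tau$-scheme for all $\tau<\delta$, while the $\DC_\delta$-scheme fails in every outer model of $W$ in which $\delta$ is regular.
\end{theorem}

\begin{proof}
Let $I$ be the full class with types $\la\cof,\xi\ra$ for $\xi\in\Ord$, and let $W=W_I$. For $\tau<\delta$, the class $I$ is $(n,\tau)$-good for every $n$. So Theorem~\ref{th:union} and Lemma~\ref{lem:dc} give the positive assertions.

Suppose that $\delta$ is regular in an outer model $N$ of $W$ satisfying the $\DC_\delta$-scheme. By Lemma~\ref{lem:fodor}, some $\gamma$ of cofinality $\delta$ in $N$ belongs to $E_{\cof,\xi}$ for all $\xi<\gamma$. Its cofinality in $V$ is at least $\delta$, so $\gamma\notin S_\cof$. Taking $\xi=\reg(\gamma)$ gives a contradiction.
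\end{proof}

\noindent Recall that the $\beta$-models of second-order arithmetic with the choice scheme $\Sigma^1_\infty$-$\AC$ correspond to the transitive models of $\ZFCm$ in which every set is countable. Under this correspondence $\Sigma^1_\infty$-$\DC$, which implies $\Sigma^1_\infty$-$\AC$, becomes the $\DC_\omega$-scheme; see \cite[Chapter VII]{Sim09} and \cite{FGK19}.

\begin{corollary}\label{cor:soa}
If $\ZFC$ has a transitive model, then there is a countable $\beta$-model of second-order arithmetic with $\Sigma^1_\infty$-$\AC$ that is not contained in any $\beta$-model of second-order arithmetic with $\Sigma^1_\infty$-$\DC$ having the same ordinals.
\end{corollary}

\begin{proof}
Let $W$ be as in Theorem~\ref{th:main}, and let $H\subseteq\Coll(\omega,{<}\Ord)$ be $W$-generic. This forcing is an increasing union of set-sized complete subforcings, so it satisfies the forcing theorem. It also has a definable well-order. Hence, given a set-indexed sequence of dense classes $D_i$, replacement provides a limit ordinal $\beta$ such that each $D_i\cap\Coll(\omega,{<}\beta)$ is dense in $\Coll(\omega,{<}\beta)$. These sets are predense in the whole forcing.

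Applying this to the classes of conditions deciding the instances of a formula gives separation in $W[H]$. Applying it to the classes of conditions that supply a name for a witness or force that there is none, and then collecting the names in $W$, gives collection. Thus $W[H]$ is a model of $\ZFCm$ in which every set is countable. Each of its outer models is an outer model of $W$, so its reals form the required $\beta$-model.
\end{proof}

\noindent Antos and Friedman \cite{AF17} extend countable $\beta$-models of dependent choice, without adding ordinals, to $\beta$-models that are least among those containing a given real. Such a model consists of the reals of some $L_\alpha[x]$, and so satisfies dependent choice. Hence their hypothesis cannot be weakened to the choice scheme.

\section{Pretame forcing and the \texorpdfstring{$\DC$}{DC}-schemes}

\noindent The first theorem of this section does not use the preceding construction, and its ground model is not assumed to satisfy global choice.

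\begin{theorem}\label{th:preserve}
Let $\la M,\in,\mathcal C\ra$ be a countable transitive model of $\GB$ with the axiom of choice for sets. Every pretame forcing extension $M[H]$ satisfies the $\DCOrd$-scheme, even for formulas with class parameters.
\end{theorem}

\begin{proof}
Work in the extension, which satisfies $\GB^-$. Let $R$ be a class relation with $\forall x\,\exists y\,R(x,y)$, and let $\tau$ be a cardinal. Write $M_\alpha$ for $V_\alpha^M$. Let $O_\alpha\in M$ be the set of well-orders of $M_\alpha$ in $M$ in which sets of smaller rank come first. It is non-empty by choice in $M$.

Each $w\in O_\alpha$ determines a sequence $f_w$ of length at most $\tau$. Namely, $f_w(\xi)=\sigma_H$ for the $w$-least name $\sigma\in M_\alpha$ with $R(f_w\res\xi,\sigma_H)$, and we stop when there is no such name or when the length $\tau$ is reached. If $\alpha\leq\beta$ and $w\in O_\beta$, then $M_\alpha$ is an initial segment of $w$, so $f_w$ extends $f_{w\res M_\alpha}$.

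Since $O_\alpha$ is a set, collection gives a least ordinal $h(\alpha)>\alpha$ such that for every $w\in O_\alpha$ there is a name $\sigma\in M_{h(\alpha)}$ with $R(f_w,\sigma_H)$. Thus for every $w\in O_{h(\alpha)}$, the sequence $f_w$ properly extends $f_{w\res M_\alpha}$, unless the latter already has length $\tau$. Define a continuous sequence $\la\alpha_\xi\mid\xi\leq\tau\ra$ by $\alpha_0=0$ and $\alpha_{\xi+1}=h(\alpha_\xi)$, and pick one $w\in O_{\alpha_\tau}$. By induction on $\xi\leq\tau$, the sequence $f_{w\res M_{\alpha_\xi}}$ has length at least $\xi$. So $f_w$ is a sequence of $\tau$ dependent choices.
\end{proof}

\noindent The proof needs the power set axiom of the ground model to know that $O_\alpha$ is a set. The $\DCOrd$-scheme in the ground model is no substitute.

\begin{theorem}\label{th:destroy}
Every countable transitive model of $\ZFC$ has an outer model $W_0$ satisfying $\ZFCm$ and the $\DCOrd$-scheme, with an extension $W_1\models\ZFCm$ by a definable pretame forcing that preserves cofinalities, such that the $\DC_\omega$-scheme fails in every outer model of $W_1$.
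\end{theorem}

\begin{proof}
We return to $V$ and $G$. Let $I$ be the full class with types $\la\odd,\xi\ra$ for $\xi\in\Ord$, and let $I^*$ be the full class with the single type $*$. Put
\[
W_0=W_I,\qquad W_1=W_{I\cup I^*},\qquad\q=\p_{I^*}.
\]
Both models satisfy $\ZFCm$ and have the cofinalities of $V$. As $I$ is $(n,\tau)$-good for all odd $n$ and all $\tau$, the model $W_0$ satisfies the $\DCOrd$-scheme. Suppose that an outer model of $W_1$ satisfies the $\DC_\omega$-scheme. Lemma~\ref{lem:fodor}, with $t_0=*$ and $t_{1+\xi}=\la\odd,\xi\ra$, then gives a limit ordinal $\gamma\in E_*\cap E_{\odd,\reg(\gamma)}$, which is impossible.

It remains to see that $W_1$ is a pretame extension of $W_0$. The forcing $\q$ is definable in $W_0$, because $V=L[a]$ is. Suppose that the classes
\[
D_\alpha=\{q\in\q\mid W_0\models\psi(\alpha,q,b)\}\qquad(\alpha<\tau)
\]
are dense below $q_0$. Take a set $J\subseteq I$ and a $\p_J$-name $\dot b$ for $b$. By Lemma~\ref{lem:restrict}, some $p_0\in G_J$ forces this density. By the same lemma, the classes
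\[
D^*_\alpha=\{\la p,q\ra\in\p_J\times\q\mid p\forces_I\psi(\check\alpha,\check q,\dot b)\}
\]
are dense below $\la p_0,q_0\ra$. Taking $q_0$ trivial, we see already that $G_{I^*}$ is $W_0$-generic.

By Corollary~\ref{cor:pretame}, $\p_J\times\q$ is pretame over $V$. So by the genericity of $G_J$, there are $p_1\in G_J$, $q_1\leq q_0$ and $\la d^*_\alpha\mid\alpha<\tau\ra\in V$ such that each $d^*_\alpha\subseteq D^*_\alpha$ is predense below $\la p_1,q_1\ra$. In $W_0$, form the sequence of sets
\[
d_\alpha=\{q\mid\la p,q\ra\in d^*_\alpha\text{ for some }p\in G_J\}\subseteq D_\alpha.
\]
Let $q'\leq q_1$. The conditions $p$ such that $\la p,q\ra\in d^*_\alpha$ for some $q$ compatible with $q'$ form a set predense below $p_1$, so $G_J$ contains one of them. Thus $d_\alpha$ is predense below $q_1$, and $\q$ is pretame over $W_0$.

Finally, $W_0[G_{I^*}]=W_1$. In one direction, every $\p_{I\cup I^*}$-name can be partially evaluated by $G_I$ to give a $\q$-name in $W_0$. In the other, a $\q$-name in $W_0$ mentions only conditions from some $L_\gamma$, so it can be evaluated in $W_1$ using $G\cap\q\cap L_\gamma$.
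\end{proof}

\section{A model of countable choice where \texorpdfstring{$\DC$}{DC} cannot be restored}\label{sec:zf}

\noindent An outer model of $\ZF$ has an $\omega_1$, so we no longer need to code proper classes. Instead we place the obstruction on every regular uncountable cardinal of $V$. Countable choice will come from having uncountably many copies of each generic object.

A \emph{root} is a pair $\la\kappa,\varepsilon\ra$, where $\kappa$ is regular and uncountable and $\varepsilon<\omega_1$. Its \emph{leaves} are the tuples $\la\kappa,\varepsilon,\xi,\varepsilon'\ra$ with $\xi<\kappa$ and $\varepsilon'<\omega_1$, and $\xi$ is the \emph{label} of such a leaf. We call this root and its leaves \emph{nodes} of \emph{height} $\kappa$. A set of nodes is \emph{rooted} if it contains the root of each of its leaves.

A condition in the class forcing $\R$ is a function $p$ on a countable rooted set of nodes such that:
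\begin{itemize}
\item at a root of height $\kappa$, the value of $p$ is a function $f\colon\gamma+1\to\kappa$, for some $\gamma<\kappa$, with $f(\beta)<\beta$ for $0<\beta\leq\gamma$;
\item at a leaf of that root with label $\xi$, the value of $p$ is a closed, possibly empty, set $c\subseteq\gamma+1$ such that $f(\beta)>\xi$ for all $\beta\in c$.
\end{itemize}
Stronger conditions have larger domains and end-extend the values. For a rooted set $I$, let $\R_I$ consist of the conditions with domain included in $I$. Let $I_\theta$ be the set of nodes of height less than $\theta$, and write $\R_\theta$ for $\R_{I_\theta}$. Each $\R_\theta$ is a set-sized factor of $\R$.

By an \emph{automorphism} we mean a permutation of the nodes that moves only a set and preserves heights, labels, and the relation between roots and their leaves. A countable rooted set \emph{supports} a name if every automorphism fixing it pointwise fixes the name. Let $\HS$ be the class of names that hereditarily have a support. For a $V$-generic $H\subseteq\R$, put
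\[
M=\{\sigma_H\mid\sigma\in\HS\}.
\]
The $\R_\theta$-names in $\HS$ give an ordinary symmetric extension $M_\theta\models\ZF$ (see \cite{Jec73}), and $M$ is the increasing union of the $M_\theta$. Atomic formulas are decided by the set forcings $\R_\theta$. So the forcing theorem and the symmetry lemma hold for the relation $\forces$ in which quantifiers range over $\HS$.

\begin{lemma}\label{lem:R}\leavevmode
\begin{enumerate}
\item Let $\mu$ be an infinite cardinal and $I$ a countable rooted set of nodes of height above $\mu$. Then $\R_I$ has a dense subset in which decreasing sequences of length at most $\mu$ have lower bounds.
\item Let $I$ be a countable rooted set or one of the sets $I_\theta$. If $q\leq p\res I$, then $q$ is compatible with $\pi(p)$ for some automorphism $\pi$ fixing $I$ pointwise.
\item Let $I$ be as in \textup{(2)}, and suppose that all automorphisms fixing $I$ pointwise fix the names occurring in $\varphi$. If $p\forces\varphi$, then $p\res I\forces\varphi$.
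\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the conditions with domain $I$ in which the set at each leaf contains the largest element of the domain of the function at its root. For a root in $I$ of height $\kappa$, let $\xi^*<\kappa$ exceed the labels of its leaves in $I$. We can prolong the function at this root to any sufficiently large $\gamma<\kappa$, put $f(\gamma)=\xi^*$, and add $\gamma$ to the sets at its leaves. So these conditions are dense. Given a decreasing sequence of them of length at most $\mu$, take unions. At a root where the domains do not stabilize, their union is a limit ordinal $\gamma$ with $\xi^*<\gamma<\kappa$, provided that we chose $\xi^*$ least. We again put $f(\gamma)=\xi^*$ and add $\gamma$ to the sets at the leaves. The result is a lower bound.

(2) There are $\omega_1$ roots of each height, and each root has $\omega_1$ leaves with each label. So an automorphism $\pi$ fixing $I$ pointwise can move $\dom p\setminus I$ off any given countable set, in particular off $\dom q$. The union of $q$ with the part of $\pi(p)$ outside $I$ is then a common extension. Here we use that a value at a leaf remains legitimate when the function at its root is extended.

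(3) This follows from (2) and the symmetry lemma.
\end{proof}

\begin{lemma}\label{lem:MZF}
$M\models\ZF$.
\end{lemma}

\begin{proof}
Only separation, collection and power set need proof. Fix $\dot z\in\HS$ and a formula $\varphi$ with parameters in $\HS$, and choose $\theta$ so that all these names are $\R_\theta$-names. Let $z=\dot z_H$.

By Lemma~\ref{lem:R}(3), the subset of $z$ defined by $\varphi$ is the value of
\[
\{\la\sigma,p\ra\in\dom\dot z\times\R_\theta\mid p\forces\sigma\in\dot z\wedge\varphi(\sigma)\},
\]
and this name is in $\HS$. So separation holds.

Suppose that $M\models\forall x\in z\,\exists y\,\varphi(x,y)$. For each $\la\sigma,p\ra\in\dom\dot z\times\R_\theta$ choose in $V$, if possible, a condition $q$ and a name $\dot y\in\HS$ such that $q\res I_\theta=p$ and $q\forces\varphi(\sigma,\dot y)$. Let $Y$ consist of all images of the chosen names under automorphisms. This is a set, because automorphisms preserve heights, and $\{\dot y_H\mid\dot y\in Y\}\in M$. If $\sigma\in\dom\dot z$ and $\sigma_H\in z$, then $q$ and $\dot y$ were chosen for $\la\sigma,p\ra$ for some $p\in H$. By Lemma~\ref{lem:R}(2), the conditions $\pi(q)$, for $\pi$ fixing $I_\theta$ pointwise, are predense below $p$. So one of them is in $H$, and then $\pi(\dot y)_H$ is a witness for $\sigma_H$. This proves collection.

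For power set, take a regular uncountable $\mu\geq\theta$ with $|\dom\dot z|\leq\mu$. By the $\GCH$, $|\R_{\mu^+}|=\mu$. It suffices to show that every $y\subseteq z$ in $M$ belongs to $M_{\mu^+}$. Let $I$ support a name $\dot y\in\HS$ for $y$, and let $I^+=I\setminus I_{\mu^+}$. The proofs of Lemma~\ref{lem:R}(2) and (3) apply equally to the set $I_{\mu^+}\cup I^+$. So if $\sigma\in\dom\dot z$ and a condition forces $\sigma\in\dot y$, then its restriction to this set does as well.

For $\la\sigma,p\ra\in\dom\dot z\times\R_{\mu^+}$, consider those $q\in\R_{I^+}$ such that either $p\cup q\forces\sigma\in\dot y$, or no extension of $q$ in $\R_{I^+}$ has this property. They form a dense open set. By Lemma~\ref{lem:R}(1), some $q\in H\cap\R_{I^+}$ belongs to all these $\mu$ many sets. Then $y$ is the value of
\[
\{\la\sigma,p\ra\in\dom\dot z\times\R_{\mu^+}\mid p\cup q\forces\sigma\in\dot y\}.
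\]
This is an $\R_{\mu^+}$-name supported by the union of $I$ and a support of $\dot z$. Hence $y\in M_{\mu^+}$.
\end{proof}

\begin{lemma}\label{lem:MAC}
$M\models\AC_\omega$.
\end{lemma}

\begin{proof}
Suppose that $s$ forces $\dot A\in\HS$ to be an $\omega$-sequence of non-empty sets, and let $I$ support $\dot A$. Then $s\res I$ forces the same. For $n<\omega$, the set
\[
D_n=\{q\res I\mid q\forces\dot y\in\dot A(\check n)\text{ for some }\dot y\in\HS\}
\]
is dense below $s\res I$ in $\R_I$. By Lemma~\ref{lem:R}(1) with $\mu=\omega$, there are $p\leq s\res I$ in $\R_I$, conditions $q_n$ and names $\dot y_n\in\HS$ such that $p\leq q_n\res I$ and $q_n\forces\dot y_n\in\dot A(\check n)$ for all $n$.

Applying automorphisms that fix $I$ pointwise, we may assume that the sets $\dom q_n\setminus I$ are disjoint from each other and from $\dom s$. The union of $p$ with the parts of $s$ and of the $q_n$ outside $I$ is then a condition extending $s$ and every $q_n$. The canonical name for the sequence of the $\dot y_n$ is in $\HS$, since a countable union of supports is countable. Our condition forces it to be a choice sequence for $\dot A$.
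\end{proof}

\begin{theorem}\label{th:zf}
Every countable transitive model of $\ZFC$ has a countable outer model $M\models\ZF+\AC_\omega$ such that no outer model of $M$ satisfies $\ZF+\DC$.
\end{theorem}

\begin{proof}
Pass to $V$ by Theorem~\ref{th:ground}, and let $M$ be as above. It satisfies $\ZF+\AC_\omega$ by Lemmas~\ref{lem:MZF} and~\ref{lem:MAC}. Suppose that $N\models\ZF+\DC$ is an outer model of $M$. Then $\kappa=\omega_1^N$ is regular in $N$, so it is regular and uncountable in $V$.

The generic object at the root $\la\kappa,0\ra$ is a regressive function $f$ on $\kappa$. For each $\xi<\kappa$, the generic object at the leaf $\la\kappa,0,\xi,0\ra$ is a club in $\kappa$ on which $f$ exceeds $\xi$. Each of these objects has a name with finite support, so each belongs to $M$, and hence to $N$.

Using $\DC$ in $N$, choose ordinals $\beta_0<\beta_1<\cdots<\kappa$ and countable families $Z_n$ of clubs in $\kappa$ as follows. For every $\xi<\beta_n$, the family $Z_n$ contains a club on which $f$ exceeds $\xi$, and $\beta_{n+1}$ belongs to every member of $Z_0\cup\dots\cup Z_n$. Then $\gamma=\sup_n\beta_n<\kappa$ belongs to all the chosen clubs. So $f(\gamma)>\xi$ for every $\xi<\gamma$, although $f(\gamma)<\gamma$.
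\end{proof}

\begin{thebibliography}{HKLNS16}

\bibitem[AF17]{AF17} C.~Antos and S.-D.~Friedman, \emph{Hyperclass forcing in Morse--Kelley class theory}, J. Symb. Log. 82 (2017). arXiv:1510.04082.

\bibitem[BF]{BF} N.~Barton and S.-D.~Friedman, \emph{Countabilism and maximality principles}, preprint.

\bibitem[BJW82]{BJW82} A.~Beller, R.~Jensen and P.~Welch, \emph{Coding the Universe}, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem[Dav82a]{Dav82a} R.~David, \emph{Some applications of Jensen's coding theorem}, Ann. Math. Logic 22 (1982).

\bibitem[Dav82b]{Dav82b} R.~David, \emph{A very absolute $\Pi^1_2$ real singleton}, Ann. Math. Logic 23 (1982).

\bibitem[Fri00]{Fri00} S.-D.~Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem[FG23]{FG23} S.-D.~Friedman and V.~Gitman, \emph{Jensen forcing at an inaccessible and a model of Kelley--Morse satisfying CC but not $\DC_\omega$}, preprint, 2023.

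\bibitem[FGK19]{FGK19} S.-D.~Friedman, V.~Gitman and V.~Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, J. Math. Log. 19 (2019). arXiv:1808.04732.

\bibitem[GHK21]{GHK21} V.~Gitman, J.~D.~Hamkins and A.~Karagila, \emph{Kelley--Morse set theory does not prove the class Fodor principle}, Fund. Math. 254 (2021). arXiv:1904.04190.

\bibitem[GM22]{GM22} V.~Gitman and R.~Matthews, \emph{ZFC without Power Set II: Reflection Strikes Back}, arXiv preprint, June 2022.

\bibitem[HKLNS16]{HKLNS16} P.~Holy, R.~Krapf, P.~L\"ucke, A.~Njegomir and P.~Schlicht, \emph{Class forcing, the forcing theorem and Boolean completions}, J. Symb. Log. 81 (2016). arXiv:1710.10820.

\bibitem[HKS18]{HKS18} P.~Holy, R.~Krapf and P.~Schlicht, \emph{Characterizations of pretameness and the Ord-cc}, Ann. Pure Appl. Logic 169 (2018). arXiv:1710.10825.

\bibitem[Jec73]{Jec73} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

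\bibitem[Kar18]{Kar18} A.~Karagila, \emph{Fodor's lemma can fail everywhere}, Acta Math. Hungar. 154 (2018). arXiv:1610.03985.

\bibitem[Kar20]{Kar20} A.~Karagila, \emph{The Morris model}, Proc. Amer. Math. Soc. 148 (2020). arXiv:1811.10977.

\bibitem[KS23]{KS23} A.~Karagila and J.~Schilhan, \emph{Sequential and distributive forcings without choice}, Canad. Math. Bull. 66 (2023). arXiv:2112.14103.

\bibitem[Mor70]{Mor70} D.~B.~Morris, \emph{Adding total indiscernibles to models of set theory}, Ph.D. thesis, University of Wisconsin, 1970.

\bibitem[Sim09]{Sim09} S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem[Zar82]{Zar82} A.~Zarach, \emph{Unions of $\ZFm$-models which are themselves $\ZFm$-models}, in: Logic Colloquium '80, North-Holland, 1982.

\end{thebibliography}

\end{document}
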